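\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz}

\newcommand{\scl}{\mathrm{scl}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm: main} (rationality)}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{A short proof that scl is rational in graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lvzhou Chen's rationality theorem for stable commutator length (scl) in graphs of groups. The mismatches that arise when pieces of surfaces are glued are left on the boundary, where a double coset argument shows that they cost nothing. The proof does not need the edge groups to be central: it suffices that the edge stabilizers of the Bass--Serre tree be pairwise commensurable.
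\end{abstract}

\maketitle

\section{Introduction}

The stable commutator length of a null-homologous loop $\gamma$ in a space measures how efficiently its multiples bound. It is the infimum of $-\chi^-(S)/2n$ over surfaces $S$ whose boundary wraps $n$ times around $\gamma$, and it extends to a seminorm on the null-homologous chains of the fundamental group. Calegari \cite{CalFree} proved that in a free group this seminorm is piecewise rational linear and is computed by linear programming. Chen \cite{Chen} extended this to a class of graphs of groups containing all Baumslag--Solitar groups.

The difficulty in Chen's theorem comes from infinite edge groups. A surface in a graph of spaces is cut into pieces by the edge spaces, and each cut carries a label in an edge group. To get a finite linear program, one remembers the labels only modulo subgroups of finite index. But then the pieces supplied by a solution of the program need not fit together.

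Our approach is to join the pieces anyway, using bands whose free sides carry the discrepancies. A boundary component that should represent $g^k$ then represents some other element $h$. If the finite index subgroups are well chosen, there is an edge stabilizer $K$ such that
\[
h^n\in K g^{nk} K\qquad\text{for every } n\ge1 .
\]
Thus all the errors in $h^n$ merge into two, and their effect on scl disappears after dividing by $n$. The surface never has to be repaired.

\subsection{Statement of results}

The underlying graph in the following theorem may be infinite, and the groups need not be finitely generated.

\begin{mainthm}
Suppose $G$ is a graph of groups such that
\begin{enumerate}
\item scl vanishes on every vertex group, and
\item any two edge stabilizers of the Bass--Serre tree are commensurable.
\end{enumerate}
Then $\scl_G$ is piecewise rational linear, and its value on each rational chain in $B_1^H(G)$ is the optimum of a finite rational linear program. Under hypothesis \textup{(2)} alone, the same holds for scl relative to the vertex groups.
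\end{mainthm}

In place of (2), the main theorem of \cite{Chen} assumes that in each vertex group the images of the incident edge groups are central and mutually commensurable. This implies (2); see Subsection \ref{subsec: gog}. Hypothesis (2) also holds, with no centrality condition, whenever the edge groups are finite or the Bass--Serre tree is locally finite.

As in \cite{Chen}, in this generality the data of the linear program come from finiteness arguments that give no explicit bounds. When the vertex and edge groups are infinite cyclic we give bounds, and so an algorithm.

\subsection{Comparison with previous results}

Between \cite{CalFree} and \cite{Chen}, rationality was established for various free products \cite{CalSails,Walker,ChenFP}, for amalgams of free abelian groups \cite{Susse}, and for $t$-alternating words in Baumslag--Solitar groups \cite{CFL}. Our framework is taken from this line of work. Encoding a surface by its turns and counting disks follows \cite{CalSails,BCF,CFL}, and the observation that finitely many disks suffice is from \cite{ChenFP}. Working relative to the vertex groups, and recording labels modulo finite index subgroups found by a stabilization argument, are ideas of \cite{Chen}.

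The main difference is in the gluing. In \cite{Chen} the mismatches are removed by \emph{asymptotic promotion}. One passes to finite covers of the surface given by residual finiteness, and transports winding numbers from piece to piece along the boundary, using a stability lemma for virtual automorphisms of abelian groups, until most of the pieces counted as disks are disks. A separate argument treats boundary components that no such cover unwraps. Lemmas \ref{lemma: stability} and \ref{lemma: perturb} below replace all of this. They concern a single loop, and they require no covers and no case distinction. We also do without the two normal forms for surfaces, the isometric embedding theorem used to reduce to a finite graph, and the polyhedral analysis of the function that counts disks. The further results of \cite{Chen}, on extremal surfaces and on convergence in families, are not treated here.

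Lemma \ref{lemma: stability} is adapted from the theory of totally disconnected locally compact groups. Its subgroups are those of the first step of Willis's tidying procedure \cite{Willis}, and its conclusion is a variant of the identity $(UgU)^n=Ug^nU$ in M\"oller's account of that theory \cite{Moller}. We prove it directly. The only results we use without proof are the basic properties of scl and of graphs of groups recalled in Section \ref{sec: background}, transversality, Dickson's lemma, and elementary linear programming.

\subsection{Organization of the paper}

Section \ref{sec: background} fixes definitions. Section \ref{sec: perturb} shows that perturbing a loop does not affect relative scl. Section \ref{sec: LP} sets up the linear program and completes the proof. Section \ref{sec: GBS}, which the proof does not use, gives the explicit bounds and an example.

\section{Background}\label{sec: background}

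\subsection{Stable commutator length}

A \emph{chain} in a group $G$ is a finite real linear combination of elements, taken modulo the relations $g^n=ng$ ($n\in\Z$) and $hgh^{-1}=g$. The chains that vanish in $H_1(G;\R)$ form the space $B_1^H(G)$. Let $X$ be a $K(G,1)$. A loop in $X$ defines a chain, and so does the boundary of a surface mapped to $X$. All surfaces are compact and oriented, and may be disconnected. We write $\chi^-(S)$ for the Euler characteristic of $S$ with its disk and sphere components removed.

Let $c=\sum r_i\gamma_i\in B_1^H(G)$, where the $\gamma_i$ are loops and $r_i\in\Q_{\ge0}$. A map $S\to X$ is \emph{admissible} for $c$ of degree $n\ge1$ if each component of $\partial S$ positively covers some $\gamma_i$, and the total degree over $\gamma_i$ is $nr_i$. Then
\begin{equation}\label{eqn: scl}
\scl_G(c)=\inf_S\frac{-\chi^-(S)}{2n},
\end{equation}
the infimum being over admissible surfaces of all degrees. This function extends to a seminorm on $B_1^H(G)$ that does not increase under homomorphisms. For these facts see \cite[Section 2.6 and Proposition 2.13]{CalBook}. We set $\scl_G=\infty$ outside $B_1^H(G)$.

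Every surface in $X$ is admissible for its own boundary, so
\begin{equation}\label{eqn: pants}
\scl_G(\partial S)\le-\tfrac12\chi^-(S),\qquad\text{and in particular}\qquad \scl_G(ab-a-b)\le\tfrac12
\end{equation}
for $a,b\in G$, using a pair of pants.

A seminorm is \emph{piecewise rational linear} if the span of any finitely many rational chains on which it is finite can be divided into finitely many rational polyhedral cones, on each of which it is a rational linear function.

\subsection{Graphs of groups}\label{subsec: gog}

We refer to \cite{SW,Serre}. From now on $G$ is the fundamental group of a graph of groups with vertex groups $G_v$ and edge groups $G_e$. For $X$ we take the graph of spaces, built from aspherical CW complexes $X_v$ by attaching one cylinder $X_e\times[-1,1]$ for each edge, with attaching maps that preserve base points. The \emph{edge space} $X_e$ is identified with $X_e\times\{0\}$, and $G_e=\pi_1(X_e,*_e)$. The vertex and edge groups inject into $G$, and their conjugates are the vertex and edge stabilizers of the Bass--Serre tree.

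Two subgroups are \emph{commensurable} if their intersection has finite index in both. Suppose, as in \cite{Chen}, that in each $G_v$ the images of the edge groups are central and mutually commensurable. The stabilizers of the edges at the corresponding vertex of the tree are the $G_v$-conjugates of these images, hence the images themselves. So adjacent edges have commensurable stabilizers. Since commensurability is transitive and the tree is connected, hypothesis (2) of our theorem holds.

An element or a loop is \emph{elliptic} if it is conjugate into a vertex group, and \emph{hyperbolic} otherwise. A loop is elliptic exactly when it can be homotoped off the edge spaces. Nonzero powers of a hyperbolic element are hyperbolic.

We always represent a hyperbolic class by a loop $\gamma$ that meets the edge spaces finitely many times, each time running through some $\{*_e\}\times(-1,1)$ in one of the two directions. The points of the domain circle at which it meets them are the \emph{crossings} of $\gamma$. For a crossing $p$, let $e(p)$ be the edge crossed, $p^+$ the next crossing, and $\alpha_p$ the \emph{segment} of $\gamma$ from $p$ to $p^+$. The number of crossings need not be minimal.

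\subsection{Relative stable commutator length}

Call a chain \emph{elliptic} if it is a linear combination of elliptic elements. The scl of a chain $c$ \emph{relative to the vertex groups} is
\[
\|c\|=\inf\{\scl_G(c+z): z\text{ an elliptic chain}\}\in[0,\infty].
\]
This is subadditive and homogeneous, it is at most $\scl_G$, and it vanishes on elliptic chains. If $c$ is rational, it suffices to use rational $z$. Indeed, the chains $z$ with a given finite support for which $c+z$ is null-homologous form a rational affine space, on which $\scl_G(c+z)$ is continuous.

The next lemma is from \cite[Section 2.3]{Chen}; we include its proof.

\begin{lemma}\label{lemma: relative}
If scl vanishes on $B_1^H(G_v)$ for all $v$, then $\|c\|=\scl_G(c)$ for all $c\in B_1^H(G)$.
\end{lemma}

\begin{proof}
If $c$ and $c+z$ are null-homologous, so is $z$. It is therefore enough to show that $\scl_G(z)=0$ for a null-homologous elliptic chain $z$. Write $z=\sum z_v$, a finite sum with $z_v$ a chain in $G_v$. The Mayer--Vietoris sequence
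\[
\bigoplus_e H_1(G_e;\R)\longrightarrow\bigoplus_v H_1(G_v;\R)\longrightarrow H_1(G;\R)
\]
is exact. So by moving finitely many chains in edge groups from one end of their edge to the other, which does not change $z$, we can make each $z_v$ null-homologous in $G_v$. Then $\scl_G(z)\le\sum\scl_{G_v}(z_v)=0$.
\end{proof}

\section{Perturbed loops}\label{sec: perturb}

In this section and the next, the edge stabilizers are assumed to be pairwise commensurable.

\subsection{Stability of intersections}

We begin with a fact about an arbitrary group.

\begin{lemma}[Stability]\label{lemma: stability}
Let $(K_j)_{j\in\Z}$ be pairwise commensurable subgroups of a group, with $K_{j+\ell}=gK_jg^{-1}$ for all $j$, where $g$ and $\ell\ge1$ are fixed. Then for some $N\ge0$ the subgroups $U_j=K_{j-N}\cap\dots\cap K_j$ satisfy
\[
U_1U_2\cdots U_n\subset K_0K_n\qquad\text{for all } n\ge1.
\]
\end{lemma}

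\begin{proof}
For $i\le j$ put $K_{i,j}=K_i\cap\dots\cap K_j$. By commensurability, the set $K_{i,j}K_{j+1}$ is a finite union of cosets of $K_{j+1}$. For fixed $j$ it decreases as $i\to-\infty$, so it is eventually constant. Hence there is $N$ with
\begin{equation}\label{eqn: stable}
K_{j-N,j}\subset K_{i,j}K_{j+1}\qquad\text{for all } i\le j.
\end{equation}
Conjugation by $g$ shifts the indices by $\ell$, so a single $N$ works for all $j$.

Let $j\ge0$ and $u\in U_j$. By \eqref{eqn: stable} with $i=-N$, we have $u=ab$ with $a\in K_{-N,j}\subset K_0\cap U_j$ and $b\in K_{j+1}$. Then $b=a^{-1}u\in U_j\cap K_{j+1}\subset U_{j+1}$. Thus $U_j\subset K_0U_{j+1}$, and so $K_0U_jU_{j+1}\subset K_0U_{j+1}$. By induction $U_1\cdots U_n\subset K_0U_n\subset K_0K_n$.
\end{proof}

\subsection{Perturbations}

Let $\gamma$ be a hyperbolic loop, and suppose a subgroup $W_p\le G_{e(p)}$ is given for each of its crossings $p$.

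\begin{definition}
For $k\ge1$, a \emph{perturbation} of $\gamma^k$ is a loop that follows $\gamma$ around $k$ times and, at each passage through each crossing $p$, makes a detour along a loop in $X_{e(p)}$ representing an element of $W_p$. The element may vary from one passage to the next.
\end{definition}

\begin{lemma}[Perturbation]\label{lemma: perturb}
The subgroups $W_p\le G_{e(p)}$ can be chosen of finite index so that, for all $k\ge1$, every perturbation $\beta$ of $\gamma^k$ is homotopically nontrivial and satisfies $\|\beta-k\gamma\|=0$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ as an $\ell$-periodic map $\R\to X$ with crossings at the integers, and let $g$ be its class in $G=\pi_1(X,\gamma(0))$. For $j\in\Z$, the path along $\gamma$ from $0$ to $j$ gives an embedding $\iota_j:G_{e(j)}\to G$, and $\iota_{j+\ell}(w)=g\,\iota_j(w)g^{-1}$. The images $K_j$ are edge stabilizers, so Lemma \ref{lemma: stability} applies to them. Put $W_j=\iota_j^{-1}(U_j)$. This has finite index in $G_{e(j)}$. It depends only on $j$ modulo $\ell$, that is, on the crossing.

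A perturbation $\beta$ of $\gamma^k$ represents an element $h\in U_1\cdots U_{k\ell}\,g^k$. For every $n\ge1$ the loop $\beta^n$ is a perturbation of $\gamma^{nk}$, so
\[
h^n\in U_1\cdots U_{nk\ell}\,g^{nk}\subset K_0K_{nk\ell}\,g^{nk}=K_0\,g^{nk}K_0 .
\]
In particular $h\ne1$, since $g^k$ is hyperbolic and so is not in $K_0$. Write $h^n=ag^{nk}b$ with $a,b\in K_0$. As $a$ and $b$ are elliptic, two applications of \eqref{eqn: pants} give
\[
n\,\|h-kg\|=\|ag^{nk}b-a-g^{nk}-b\|\le1 .
\]
Now let $n\to\infty$.
\end{proof}

\section{Computing scl by linear programming}\label{sec: LP}

Fix hyperbolic loops $\gamma_1,\dots,\gamma_m$. Let $P$ be the disjoint union of their sets of crossings, and choose the subgroups $W_p$ for each loop by Lemma \ref{lemma: perturb}. For $r\in\R^m_{\ge0}$ put $c(r)=\sum r_i\gamma_i$, and write $r_p=r_i$ when $p$ is a crossing of $\gamma_i$.

\subsection{The linear program}

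\begin{definition}
A \emph{turn} from $p$ to $q$ is a triple $(p,w,q)$, where $p,q\in P$ cross the same edge space $X_e$ in opposite directions and $w\in G_e$. Its \emph{reverse} is $(q,w^{-1},p)$, and its \emph{type} is $(p,W_pwW_q,q)$.

A \emph{polygon} is a nonempty cyclic sequence of turns $(p_s,w_s,q_s)$, $1\le s\le k$, with $p_{s+1}=q_s^+$ for all $s$ modulo $k$. Its \emph{loop} is $w_1\alpha_{q_1}w_2\alpha_{q_2}\cdots w_k\alpha_{q_k}$. The polygon is \emph{trivial} if this loop is null-homotopic in $X$.
\end{definition}

At each turn, the loop of a polygon arrives at an edge space and leaves it on the same side. It can therefore be pushed off the edge spaces, so it is elliptic.

The set $T$ of types is finite, because each $W_p$ has finite index. Reversal induces an involution $\tau\mapsto\bar\tau$ of $T$, which has no fixed points since $p\ne q$ in any turn. The \emph{vector} of a polygon is the nonzero element of $\Z_{\ge0}^T$ that counts its turns by type.

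Order $\R^T$ coordinatewise, and let $D$ be the set of minimal elements among the vectors of trivial polygons. The vector of any trivial polygon is then at least some $d\in D$. Dickson's lemma \cite{Dickson} states that every subset of $\Z_{\ge0}^T$ has finitely many minimal elements, so $D$ is finite.

The variables of our program are $x\in\R_{\ge0}^T$, which counts turns, and $y\in\R_{\ge0}^D$, which counts disks. Write $|x|$ and $|y|$ for the sums of their coordinates. Define $\lambda(r)$ to be the minimum of $\frac14|x|-\frac12|y|$ subject to
\begin{equation}\label{eqn: LP}
x_\tau=x_{\bar\tau}\quad(\tau\in T),\qquad
\sum_{\tau\text{ from }p}x_\tau=r_p\quad(p\in P),\qquad
\sum_{d\in D}y_d\,d\le x,
\end{equation}
with $\lambda(r)=\infty$ if there is no solution. The solution set is compact, so the minimum is attained when it is finite, and at a rational point if $r$ is rational. The set $\{(r,t):\lambda(r)\le t\}$ is a coordinate projection of a rational polyhedral cone, and hence is itself such a cone \cite{Schrijver}. So $\lambda$ is finite exactly on a closed rational polyhedral cone, where it is the maximum of finitely many rational linear functions.

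\subsection{Cutting and gluing surfaces}

\begin{lemma}[Cutting]\label{lemma: cut}
If $r$ is rational, then $\lambda(r)\le\|c(r)\|$.
\end{lemma}

\begin{proof}
Let $z$ be a rational elliptic chain with $c(r)+z$ null-homologous. Write it as a positive combination of loops that miss the edge spaces. Let $f:S\to X$ be admissible for $c(r)+z$ of degree $n$. By \eqref{eqn: scl}, it suffices to show that $\lambda(r)\le-\chi^-(S)/2n$.

Discard the closed components and the disk components of $S$. This does not increase $-\chi^-(S)$, which now equals $-\chi(S)$. It does not change the degree over any $\gamma_i$, since $\gamma_i$ has infinite order.

Make $f$ transverse to the edge spaces by a homotopy fixed on $\partial S$. Their preimage consists of finitely many disjoint circles and proper arcs. We ignore the circles. The endpoints of the arcs are the points of $\partial S$ over crossings, and there are $nr_p$ of them over $p$. Since $S$ is oriented, $\partial S$ crosses the edge space in opposite directions at the two ends of an arc. So each arc, with its two orientations, determines two mutually reverse turns. Let $nx_\tau$ be the number of turns of type $\tau$ obtained in this way. Then $x$ satisfies the first two conditions in \eqref{eqn: LP}, and the number of arcs is $n|x|/2$.

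Cut $S$ along the arcs to get a surface $S'$. Each oriented arc occurs exactly once in the oriented boundary of $S'$, and each component of $\partial S'$ that contains an arc is the loop of a polygon. As $S$ has no disk components, every disk component of $S'$ is bounded by such a polygon, which is trivial. Assign to the disk some $d\in D$ that is at most the vector of this polygon, and let $ny_d$ be the number of disks assigned $d$. Then the third condition in \eqref{eqn: LP} holds. The other components of $S'$ have nonpositive Euler characteristic, so
\[
-\chi(S)=\tfrac n2|x|-\chi(S')\ge\tfrac n2|x|-n|y|\ge2n\lambda(r).\qedhere
\]
\end{proof}

\begin{lemma}[Gluing]\label{lemma: glue}
If $r$ is rational, then $\|c(r)\|\le\lambda(r)$.
\end{lemma}

\begin{proof}
We may assume $\lambda(r)<\infty$. Take a rational optimal solution $(x,y)$, and $n\ge1$ such that $nx$ and $ny$ are integral.

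Regard a type from $p$ to $q$ as a directed edge from $p$ to $q^+$ in a graph with vertex set $P$. The vectors of polygons are exactly the vectors of closed walks in this graph. By \eqref{eqn: LP}, the total $x$-weight entering $q^+$ is $r_q$ and the weight leaving it is $r_{q^+}=r_q$. So $nx-\sum ny_d\,d$ is a nonnegative integral vector with equal inflow and outflow at each vertex, and is therefore a sum of directed cycles. Choose a polygon for each of these cycles, and $ny_d$ trivial polygons with vector $d$ for each $d\in D$. The vectors of all these polygons sum to $nx$.

Fill the loop of each of the $n|y|$ trivial polygons with a disk in $X$. For each of the remaining polygons take an annulus, mapped to its loop by projection; we regard one end as the polygon and leave the other end free. Call these disks and annuli \emph{pieces}.

Since $x_\tau=x_{\bar\tau}$, the turns on the pieces can be paired off so that partners have reverse types. Let $(p,w,q)$ and $(q,\hat w^{-1},p)$ be partners. Then $w=u\hat wu'$ for some $u\in W_p$ and $u'\in W_q$, so there is a rectangle mapped to $X_{e(p)}$ whose sides read $u$, $\hat w$, $u'$, $w^{-1}$. Attach it as a band joining the two turns, as in Figure \ref{fig: band}. Doing this for every pair gives an oriented surface $S$ in $X$ with
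\[
-\chi(S)=\tfrac n2|x|-n|y|=2n\lambda(r).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\fill[gray!15] (-1.8,-0.6)--(0,0)--(0,1.2)--(-1.8,1.8)--cycle;
\fill[gray!15] (4.3,-0.6)--(2.5,0)--(2.5,1.2)--(4.3,1.8)--cycle;
\draw[->,very thick] (-1.8,-0.6)--(0,0);
\draw[->,very thick] (0,0)--node[below]{$u\in W_p$}(2.5,0);
\draw[->,very thick] (2.5,0)--node[below]{$\alpha_p$}(4.3,-0.6);
\draw[->,very thick] (4.3,1.8)--(2.5,1.2);
\draw[->,very thick] (2.5,1.2)--node[above]{$u'\in W_q$}(0,1.2);
\draw[->,very thick] (0,1.2)--node[above]{$\alpha_q$}(-1.8,1.8);
\draw[->] (0,0)--node[left]{$w$}(0,1.2);
\draw[->] (2.5,1.2)--node[right]{$\hat w^{-1}$}(2.5,0);
\node at (1.25,0.6){band};
\end{tikzpicture}
\caption{A band between two turns on the shaded pieces. The thick lines belong to $\partial S$.}\label{fig: band}
\end{figure}

The boundary of $S$ consists of the free ends of the annuli, which are elliptic, and of circles made of segments and sides of bands. On such a circle, a segment arriving at $p$ is followed by an element of $W_p$ and then by $\alpha_p$. So the circle is a perturbation of some $\gamma_i^k$ with $k\ge1$. The segment $\alpha_q$ occurs once for each turn ending at $q$, hence $nr_q$ times, so the exponents $k$ belonging to $\gamma_i$ sum to $nr_i$. Lemma \ref{lemma: perturb} now gives $\|\partial S-nc(r)\|=0$.

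Every component of $S$ has a perturbation in its boundary, and these are homotopically nontrivial by the same lemma. Hence no component is a disk or a sphere, and \eqref{eqn: pants} gives
\[
n\|c(r)\|=\|\partial S\|\le\scl_G(\partial S)\le-\tfrac12\chi(S)=n\lambda(r).\qedhere
\]
\end{proof}

\subsection{Rationality}

\begin{thm}[Rationality]\label{thm: main}
Suppose $G$ is a graph of groups such that
\begin{enumerate}
\item scl vanishes on every vertex group, and
\item any two edge stabilizers of the Bass--Serre tree are commensurable.
\end{enumerate}
Then $\scl_G$ is piecewise rational linear, and its value on each rational chain in $B_1^H(G)$ is the optimum of a finite rational linear program. Under hypothesis \textup{(2)} alone, the same holds for scl relative to the vertex groups.
\end{thm}

\begin{proof}
By Lemma \ref{lemma: relative}, it suffices to prove the statements about $\|\cdot\|$. After dropping elliptic terms and inverting the elements with negative coefficients, a rational chain has the form $c(r)$. Lemmas \ref{lemma: cut} and \ref{lemma: glue} show that $\|c(r)\|=\lambda(r)$, the optimum of the program \eqref{eqn: LP}.

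Now let $c_1,\dots,c_k$ be rational chains with $\|c_j\|<\infty$. The function $\phi(t)=\|\sum t_jc_j\|$ is a seminorm on $\R^k$, so it is continuous. Up to elliptic terms, $\sum t_jc_j=\sum r_i(t)\gamma_i$ for hyperbolic loops $\gamma_i$ and rational linear functions $r_i$. The signs of the $r_i$ divide $\R^k$ into finitely many closed rational polyhedral cones. Fix one, and reverse some of the loops so that all $r_i\ge0$ on it. Then $\phi(t)=\lambda(r(t))$ at its rational points. These are dense, and $\lambda$ is continuous on the closed cone where it is finite, so the equality holds on the whole cone. There $\phi$ is the maximum of finitely many rational linear functions.
\end{proof}

\section{Scl in generalized Baumslag--Solitar groups}\label{sec: GBS}

To write down the program \eqref{eqn: LP}, one needs the number $N$ of Lemma \ref{lemma: stability} for each loop, and the set $D$. Both are explicit when all vertex and edge groups are $\Z$.

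\begin{prop}\label{prop: effective}
Suppose all vertex and edge groups are infinite cyclic.
\begin{enumerate}
\item For a loop with $\ell$ crossings, one can take $N=\ell-1$.
\item Let $Q\ge1$ be such that, for every $p\in P$, the images of $W_p$ in the vertex groups at both ends of $e(p)$ contain $Q\Z$. Then $|d|\le Q\,|P|$ for all $d\in D$, and $D$ can be found by a finite search.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix an isomorphism $K_0\to\Z$. On each infinite cyclic subgroup $C$ commensurable with $K_0$, there is a unique embedding $\theta:C\to\Q$ that agrees with it on $C\cap K_0$, and these embeddings agree on overlaps. Write $\theta(K_j)=s_j\Z$ with $s_j>0$. As $K_j$ and $K_{j+1}$ lie in a common vertex stabilizer, $\theta$ is injective on their union. It follows that $\theta(K_{i,j})=s_i\Z\cap\dots\cap s_j\Z$. The ratio $s_{j+1}/s_j=[K_j:K_{j,j+1}]/[K_{j+1}:K_{j,j+1}]$ is $\ell$-periodic in $j$.

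Fix a prime and let $\nu_j$ be the valuation of $s_j$ at it. Then $\mu=\nu_{j+\ell}-\nu_j$ is independent of $j$. The number of cosets of $K_{j+1}$ in $K_{i,j}K_{j+1}$ is $[K_{i,j}:K_{i,j+1}]$, which has valuation
\[
\max\{0,\ \nu_{j+1}-\max(\nu_i,\dots,\nu_j)\}.
\]
Let $i\le j-\ell+1$. If $\mu\ge0$, the inner maximum is attained among the last $\ell$ terms. If $\mu<0$, then $\nu_{j+1-\ell}>\nu_{j+1}$ and the valuation is $0$. In both cases it is independent of $i$, which gives \eqref{eqn: stable} with $N=\ell-1$.

(2) The loop of a polygon can be pushed into one vertex space, where it represents an integer, its \emph{winding number}. This is a sum of contributions from its segments and turns, and it vanishes exactly when the polygon is trivial. If it is divisible by $Q$, it can be made zero by changing one turn within its type. So $D$ is the set of minimal vectors of polygons with winding number divisible by $Q$.

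Suppose such a polygon has more than $Q\,|P|$ turns. Then two of its turns start at the same crossing with the same partial winding number modulo $Q$. The stretch from the first up to, but excluding, the second is a shorter polygon with winding number divisible by $Q$. So the original vector is not minimal. Finally, each $W_p$ contains $Q\Z$, so changing a label $w$ by $Q$ affects neither its type nor the winding number modulo $Q$. This leaves finitely many polygons to examine.
\end{proof}

\begin{example}
We recover a formula from \cite[Section 6]{Chen}. In
\[
\BS(M,L)=\langle a,t\mid a^M=ta^Lt^{-1}\rangle,\qquad M\ne L,
\]
consider $c=a^kt^2+2t^{-1}$, and put $\delta=\gcd(M,L)$. Number the crossings of $a^kt^2$ by $1,2$ and that of $t^{-1}$ by $3$. For each loop the ratio $s_{j+1}/s_j$ is constant, so the argument for part (1) allows $N=0$. Thus every $W_p$ is the whole edge group, and there are four types: $(1,3)$, $(3,1)$, $(2,3)$ and $(3,2)$.

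Put $A=(1,3)+(3,2)$ and $B=(2,3)+(3,1)$. The constraints force $x=A+B$. The vectors of polygons are the nonzero combinations $iA+jB$ with $i,j\in\Z_{\ge0}$, and the winding numbers of polygons with this vector fill the coset $ik+M\Z+L\Z$. Hence $D=\{\sigma A,B\}$, where $\sigma=\delta/\gcd(k,\delta)$. The largest value of $|y|$ is $1+1/\sigma$, and so
\[
\scl_{\BS(M,L)}(a^kt^2+2t^{-1})=1-\frac12\Bigl(1+\frac1\sigma\Bigr)=\frac12-\frac{\gcd(k,\delta)}{2\delta}.
\]
\end{example}

\end{document}
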